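\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Sharp exponents for the discrete Calder\'on problem]{Sharp stability exponents for the discrete Calder\'on problem with partial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the finite difference Calder\'on problem in a cube of dimension $d\ge3$. Dirichlet data are imposed on one arbitrarily small boundary patch and Neumann data are observed on another. For bounded potentials that agree near the boundary, we bound the $H^{-r}$ distance, $0<r<2$, by $C(h+|\ln\delta|^{-1})^r$, where $h$ is the mesh size and $\delta$ is the error in the data. A further explicit term appears if the coefficients of the scheme are not constant. The exponent of the logarithm is optimal. We also obtain exact uniqueness in classes whose dimension is proportional to the number of nodes. The proof uses a discrete Carleman estimate and Hilbert--Schmidt bounds for families of CGO solutions.
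\end{abstract}

\maketitle

\section{Introduction}

Calder\'on's problem \cite{Cal} asks whether the conductivity inside a body is determined by the voltages and currents on its surface. This paper concerns a finite difference version of the problem, and the accuracy with which it can be solved uniformly in the mesh size.

By the Liouville transform, the problem for a smooth conductivity reduces to recovering the potential in
\[
-\Delta u+qu=0\quad\text{in }\Omega\subset\R^d
\]
from the Dirichlet-to-Neumann (DtN) map $u|_{\partial\Omega}\mapsto\partial_nu$. For $d\ge3$, uniqueness was proved in \cite{SU} by means of complex geometrical optics (CGO) solutions. Logarithmic stability was proved in \cite{Ale}, with better exponents for smooth potentials in \cite{Nov}, and the logarithm cannot be avoided \cite{Man}. For partial data see \cite{KSU}. If the potential is known near the boundary, an arbitrarily small patch suffices \cite{AU,RS}.

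On a fixed lattice, uniqueness can be studied algebraically \cite{CM,DJ}. Estimates uniform in the mesh size $h$ were first obtained by Ervedoza and de Gournay \cite{EdG}, for full data. In \cite{LOPT} one face of a cube is left unobserved. Zhao and Yuan \cite[Theorem 2.9]{ZY} observe only a small patch, with inputs on the whole boundary and potentials that agree near the boundary. They prove
\begin{equation}\label{ZYest}
|q_1-q_2|_{H_h^{-r}}\le C\max\{\epsilon_d^{2\alpha},\epsilon_a^{\alpha},h^{\alpha},|\ln\delta|^{-2\alpha}\},\qquad \alpha=\frac r{2r+d}.
\end{equation}
Here $\delta$ is the error in the DtN maps, $\epsilon_d$ is the Lipschitz constant of the coefficients of the scheme, and $\epsilon_a$ is their distance from $1$. Recently L\"u and Wang \cite{LW} restricted the inputs to a second patch. For discretizations of the Laplacian, including finite elements, they prove
\begin{equation}\label{LWest}
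\|q_1-q_2\|_{H^{-r}}\le C\big(h^{1/2}+|\ln\delta|^{-1}\big),\qquad r>d/2,
\end{equation}
and Lipschitz stability in finite-dimensional classes fixed independently of $h$.

We work with the scheme of \cite{ZY} and the two-patch data of \cite{LW}. For constant coefficients our estimate reads
\begin{equation}\label{newest}
|q_1-q_2|_{H_h^{-r}}\le C\big(h+|\ln\delta|^{-1}\big)^r,\qquad 0<r<2,
\end{equation}
and it holds for $r=2$ with a logarithmic loss. The exponent does not depend on $d$, and we show that the power of $|\ln\delta|$ cannot be improved. For variable coefficients, $\epsilon_a$ disappears and the power of $\epsilon_d$ increases.

The main difficulty is the CGO remainder. With a phase of size $\tau$, the usual argument bounds each Fourier coefficient of $q_1-q_2$ separately, with an error $O(\tau^{-1})$. Summing these errors costs a power of the number of frequencies. The same loss appears when the errors are absorbed in a finite-dimensional class, as in \cite{AS,LST}. We instead consider all CGO solutions with a given real exponential weight at once, and estimate the resulting form in the Hilbert--Schmidt norm. After averaging over the weight, the leading term controls the low frequencies of $q_1-q_2$ in $H^{-1}$, and the remainder is a small multiple of the $H^{-1}$ norm. Averaging over phases, and the weighted spaces we use, come from Haberman and Tataru \cite{HT}.

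The argument must work up to $\tau\sim h^{-1}$. Discrete Carleman estimates in this range are known for convex weights \cite{BHL,FRRS,ZY}. We give a short proof of one estimate for quadratic weights, which yields both the CGO solutions and unique continuation. The reduction from two patches uses Runge approximation, following R\"uland and Salo \cite{RS}.

Section 2 contains the notation and the results. The Carleman estimate is proved in Section 3, unique continuation in Section 4, and the stability estimates in Section 5. Appendix A contains two technical proofs, and Appendix B the examples showing optimality.

\section{Preliminaries and main results}

\subsection{Meshes and operators}
Let $d\ge3$, $\Omega=(0,1)^d$ and $h=1/(N+1)$ with $N\ge1$ an integer. For $U\subset\R^d$ put $U_h=U\cap h\Z^d$. Let $\partial\Omega_h$ be the set of nodes outside $\Omega_h$ that have a neighbour in $\Omega_h$, and let $\overline\Omega_h=\Omega_h\cup\partial\Omega_h$. Functions are complex-valued unless stated otherwise. We set
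\[
T_ku(x)=u(x+he_k),\qquad D_k^+=\frac{T_k-1}h,\qquad D_k^-=\frac{1-T_k^{-1}}h,
\]
and write $Du=(D_k^+u)_k$ and $D^2u=(D_j^+D_k^+u)_{j,k}$.

\subsection{Discrete integrals and norms}
We write $\int_Uu=h^d\sum_{U_h}u$ and $\|u\|_U^2=\int_U|u|^2$, and omit $U$ when $U=\R^d$. The corresponding inner product is $(\cdot,\cdot)$. On the boundary, $\int_{\partial\Omega_h}g=h^{d-1}\sum_{\partial\Omega_h}g$. Define
\[
\|u\|_{H^1_h(\Omega_h)}^2=h^d\sum_{\overline\Omega_h}|u|^2+h^{d-2}\sum_{\{x,y\}}|u(x)-u(y)|^2,\qquad
|g|_{1/2}=\min_{u|_{\partial\Omega_h}=g}\|u\|_{H^1_h(\Omega_h)},
\]
where $\{x,y\}$ runs over the edges that meet $\Omega_h$.

Let $\T_h=[-\pi/h,\pi/h)^d$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. For $s\in\R$ set
\[
\widehat u(\xi)=\int ue^{-i\xi\cdot x},\qquad
|u|_{H_h^s}^2=(2\pi)^{-d}\int_{\T_h}\langle\xi\rangle^{2s}|\widehat u(\xi)|^2\,d\xi .
\]
Let $\Pi_\tau$ be the Fourier projection onto $\{\xi\in\T_h:|\xi|\le\tau\}$. By Poisson summation, each $\chi\in C_c^\infty(\R^d)$ satisfies
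\begin{equation}\label{decay}
|\widehat\chi(\xi)|\le C_{\chi,m}\langle\xi\rangle^{-m}\qquad(\xi\in\T_h,\ m\ge0).
\end{equation}
If $u$ is supported in $\Omega_h$ and $\chi=1$ on $\Omega$, then $\widehat u=(2\pi)^{-d}\widehat\chi*\widehat u$. Hence, for $r\ge0$, $|u|_{H_h^{-r}}$ dominates up to a constant the Fourier series norm used in \eqref{ZYest}. It also dominates the $H^{-r}(\R^d)$ norm of the piecewise constant extension of $u$, which is the norm in \eqref{LWest}.

\subsection{The discrete Laplace operator}
Let $\sigma^k(x)$ be the coefficient attached to the edge $\{x,x+he_k\}$, and put
\[
\Delta_hu=\sum_{k=1}^dD_k^-(\sigma^kD_k^+u),\qquad L_q=-\Delta_h+q .
\]
The coefficients are given on the edges that meet $\Omega_h$. For each $k$ these edges form a box. We extend $\sigma^k$ to $h\Z^d$ by the nearest point projection onto this box, which does not change its bounds or its difference quotients' maximum. Potentials are extended by zero.

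\begin{assumption}\label{A1}
For some $\kappa\ge1$ we have $\kappa^{-1}\le\sigma^k\le\kappa$ for all $k$.
\end{assumption}

We set
\[
\epsilon=\max_{j,k}\|D_j^+\sigma^k\|_\infty,\qquad \epsilon_*=\epsilon\ln(e+\epsilon^{-1}),
\]
with $\epsilon_*=0$ if $\epsilon=0$. Thus $\epsilon$ is the parameter $\epsilon_d$ of \eqref{ZYest}, with a maximum in place of a sum. The constants $\bar\sigma_k=\sigma^k(0)$ satisfy $|\sigma^k-\bar\sigma_k|\le d\epsilon$.

\begin{assumption}\label{A2}
The potential $q$ satisfies $\|q\|_\infty\le M$, and $\|w\|_{H_h^1(\Omega_h)}\le M\|L_qw\|_\Omega$ for all $w$ vanishing on $\partial\Omega_h$.
\end{assumption}

The second condition, also imposed in \cite{LW,ZY}, holds with a suitable $M$ when $q\ge0$. If $y\in\partial\Omega_h$ is joined to $x\in\Omega_h$ by an edge with coefficient $\sigma$, let $\partial_nu(y)=\sigma\,(u(y)-u(x))/h$. The DtN map is $\Lambda_h[q]g=\partial_nu$, where $L_qu=0$ in $\Omega_h$ and $u=g$ on $\partial\Omega_h$.

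\subsection{Main results}
Fix nonempty relatively open sets $\Gamma_D,\Gamma_N\subset\partial\Omega$. Let $\mathcal G(\Gamma)$ be the set of boundary functions $g$ supported in $\Gamma$ with $|g|_{1/2}\le1$. Define
\[
\delta=\sup_{g_1\in\mathcal G(\Gamma_D),\ g_2\in\mathcal G(\Gamma_N)}\Big|\int_{\partial\Omega_h}g_2\,(\Lambda_h[q_1]-\Lambda_h[q_2])g_1\Big|,\qquad
\mu=h+\frac1{\ln(e+\delta^{-1})},
\]
with $\mu=h$ if $\delta=0$. The data of \cite{ZY} correspond to $\Gamma_D=\partial\Omega$.

\begin{theorem}\label{main}
Let Assumption \ref{A1} hold, let $q_1,q_2$ satisfy Assumption \ref{A2}, and put $f=q_1-q_2$. Fix $0<\varrho<1/2$ and suppose that either
\begin{itemize}
\item[(a)] $f=0$ outside $[\varrho,1-\varrho]^d$, or
\item[(b)] $\Gamma_D=\Gamma_N=\partial\Omega$.
\end{itemize}
Then
\begin{align}
|f|_{H_h^{-r}}&\le C\big(\mu^r+\epsilon_*^{\min\{r,1\}}\big),&&0<r<2,\label{m1}\\
|f|_{H_h^{-r}}&\le C\big(\mu^2\ln(e+\mu^{-1})+\epsilon_*\big),&&r\ge2,\label{m2}
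\end{align}
where $C$ depends only on $d,\kappa,M,\varrho,\Gamma_D,\Gamma_N$ and $r$.
\end{theorem}

The theorem follows from a bound in which the error is proportional to $\|f\|$.

\begin{theorem}\label{freq}
Under the hypotheses of Theorem \ref{main} there is $C_0\ge3$, depending only on $d,\kappa,M,\varrho,\Gamma_D,\Gamma_N$, such that for $C_0\le\tau\le1/(C_0(h+\epsilon_*))$,
\begin{align}
|\Pi_\tau f|_{H_h^{-1}}&\le C_0(\tau^{-2}+\epsilon)(\ln\tau)\|f\|+e^{C_0\tau}\delta,\label{f1}\\
|f|_{H_h^{-1}}&\le C_0\tau^{-1}\|f\|+e^{C_0\tau}\delta.\label{f2}
\end{align}
\end{theorem}

\begin{corollary}\label{cor}
Under the same hypotheses, the following hold with constants independent of $h$.
\begin{itemize}
\item[(i)] If $s>0$ and $|f|_{H^s_h}\le M_s$, then $\|f\|\le C_{s,M_s}(\mu+\epsilon_*)^s$.
\item[(ii)] If $\|f\|\le K|f|_{H_h^{-1}}$ and $1\le K\le c/(h+\epsilon_*)$, then $\|f\|\le e^{CK}\delta$.
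\item[(iii)] Partition $h\Z^d$ into cubes of $\ell^d$ nodes, where $C(h+\epsilon_*)\le\ell h\le1$. If $f$ is constant on each cube, then $\|f\|\le e^{C/(\ell h)}\delta$.
\end{itemize}
\end{corollary}

For constant coefficients, (iii) allows $\ell$ to be a fixed integer. Thus two small patches give exact uniqueness in a class of dimension comparable to $h^{-d}$.

\begin{proposition}[Optimality]\label{sharp}
Let $\sigma^k=1$ and $r>0$. There are $c,C>0$ with the following property. For each integer $n\ge1$ and all sufficiently small $h$, there are real potentials $q_1,q_2$, supported in $[1/4,3/4]^d$ and satisfying Assumption \ref{A2} with $M=1$, such that
\[
\delta\le Ce^{-n/2},\qquad |q_1-q_2|_{H_h^{-r}}\ge cn^{-r},
\]
even for full data. Hence no estimate $|q_1-q_2|_{H_h^{-r}}\le C(\ln(e+\delta^{-1}))^{-\beta}+o_{h\to0}(1)$ can hold uniformly in this class with $\beta>r$.
\end{proposition}

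\begin{remark}
Since $2\alpha<\min\{r,1\}$, Theorem \ref{main} improves every term of \eqref{ZYest} for every $r>0$. For $d=3$ and $r=1$, the terms $h^{1/5}$ and $|\ln\delta|^{-2/5}$ become $h$ and $|\ln\delta|^{-1}$. In the range $r>d/2$ of \eqref{LWest}, the exponents $1/2$ and $1$ are both replaced by $\min\{r,2\}$, with a logarithmic loss if $r\ge2$. Case (b) improves the full-data estimate \cite[Theorem 2.7]{EdG} for this scheme in the cube.
\end{remark}

\begin{remark}
Every lattice function satisfies $|f|_{H_h^{-r}}\ge ch^r\|f\|$, so $h^r$ is the size of a unit oscillation at the scale of the grid. We do not prove that the terms in $h$ and $\epsilon_*$ are necessary, or that \eqref{m2} is optimal for $r>2$. The general finite element meshes of \cite{LW} are not treated here.
\end{remark}

From now on $c,C>0$ depend only on $d,\kappa,M$ and the fixed sets involved. A statement holds \emph{for admissible $\tau$} if there is such a constant $C$ for which it holds whenever
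\[
C\le\tau\le\frac1{C(h+\epsilon)}.
\]
In this range $\tau^{-1}$, $h\tau$ and $\epsilon\tau$ may be taken as small as we wish. The same convention applies to the parameter $t$.

\section{Discrete Carleman estimate}

In this section $q$ is any function on $h\Z^d$ with $|q|\le M$.

\subsection{Discrete calculus formulas}
Summation by parts gives
\begin{equation}\label{green}
\int_\Omega(vL_qu-uL_qv)=\int_{\partial\Omega_h}(u\,\partial_nv-v\,\partial_nu).
\end{equation}
Consequently, if $L_{q_j}u_j=0$ in $\Omega_h$ and $u_j=g_j$ on $\partial\Omega_h$, then
\begin{equation}\label{aless}
\int fu_1u_2=\int_{\partial\Omega_h}g_2\,(\Lambda_h[q_1]-\Lambda_h[q_2])g_1 .
\end{equation}
For a fixed smooth cut-off $\chi$ and $\epsilon\le1$, the commutator $[L_q,\chi]u$ is supported within distance $h$ of $\operatorname{supp}\nabla\chi$, and
\begin{equation}\label{cut}
|[L_q,\chi]u|\le C\Big(|u|+\sum_{k,\pm}|D_k^\pm u|\Big).
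\end{equation}
For $b\in\R^d$ let $L_{q,b}=e^{b\cdot x}L_qe^{-b\cdot x}$. The following interior estimates are standard, and are proved in Appendix A.

\begin{lemma}\label{interior}
{\rm(i)} Let $U\Subset U'$ be bounded open sets, and let $h$ be small in terms of them. If $1\le\tau\le1/h$ and $|b|\le2\tau$, then
\[
\sum_{k,\pm}\|D_k^\pm v\|_U\le C\big(\tau\|v\|_{U'}+\tau^{-1}\|L_{q,b}v\|_{U'}\big).
\]
{\rm(ii)} If $x_0\in h\Z^d$, $0<\rho\le1$ and $L_qu=0$ in $B(x_0,\rho)_h$, then $|u(x_0)|\le C\rho^{-d/2}\|u\|_{B(x_0,\rho)}$.
\end{lemma}

\subsection{Calculus with quadratic weights}
Let $\Phi$ be a real polynomial of degree at most two, with Hessian $H$. Put
\[
L_{q,\Phi}=e^\Phi L_qe^{-\Phi},\qquad P_\Phi=-e^\Phi\sum_k\bar\sigma_kD_k^-D_k^+e^{-\Phi},\qquad
Z_k=\tfrac12\bar\sigma_ke^\Phi(D_k^++D_k^-)e^{-\Phi},
\]
and $\|v\|_{2,\tau}=\tau^2\|v\|+\tau\|Dv\|+\|D^2v\|$. In the next two lemmas $v$ has finite support and
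\begin{equation}\label{hyp}
1\le\tau\le1/h,\qquad |H|\le\tau^2,\qquad|\nabla\Phi|\le2\tau\ \text{ on }\operatorname{supp}v.
\end{equation}

\begin{lemma}\label{conj}
Under \eqref{hyp},
\begin{align}
\|e^\Phi D_k^\pm(e^{-\Phi}v)-(D_k^\pm-\partial_k\Phi)v\|&\le Ch\tau(\tau\|v\|+\|Dv\|),\label{c1}\\
\|v\|_{2,\tau}&\le C_1(\|P_\Phi v\|+\tau^2\|v\|),\label{c2}\\
\|(L_{q,\Phi}-P_\Phi)v\|&\le C(\epsilon+\tau^{-2})\|v\|_{2,\tau}.\label{c3}
\end{align}
\end{lemma}

\begin{proof}
Within distance $2h$ of the support of $v$ we have $|\nabla\Phi|\le4\tau$ and
\[
e^{\Phi(x)-\Phi(x\pm he_k)}=1\mp h\partial_k\Phi(x)+O(h^2\tau^2).
\]
This gives \eqref{c1}, and also
\begin{equation}\label{second}
e^\Phi D_k^-D_k^+e^{-\Phi}=D_k^-D_k^+-\partial_k\Phi\,(D_k^++D_k^-)+O(\tau^2)T_k+O(\tau^2)T_k^{-1}.
\end{equation}
By Plancherel's formula, $\|D^2v\|\le C\|\sum_k\bar\sigma_kD_k^-D_k^+v\|$ and $\|Dv\|^2\le C\|v\|\|D^2v\|$. With \eqref{second} this proves \eqref{c2}. Finally,
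\[
L_q+\sum_k\bar\sigma_kD_k^-D_k^+=q-\sum_k\big[(\sigma^k-\bar\sigma_k)D_k^-D_k^++(D_k^-\sigma^k)D_k^-\big],
\]
so \eqref{c3} follows from \eqref{c1} and \eqref{second}.
\end{proof}

The next lemma is a lattice form of H\"ormander's commutator inequality.

\begin{lemma}\label{comm}
Under \eqref{hyp}, $\ \|P_\Phi v\|^2\ge8\sum_{j,k}H_{jk}(Z_kv,Z_jv)-C|H|^2\|v\|^2$.
\end{lemma}

\begin{proof}
For $a=\pm e_k$ put $\bar\sigma_a=\bar\sigma_k$ and $U_av(x)=e^{\Phi(x)-\Phi(x+ha)}v(x+ha)$. Then
\[
P_\Phi=-h^{-2}\sum_a\bar\sigma_a(U_a-1),\qquad Z_k=\frac{\bar\sigma_k}{2h}(U_{e_k}-U_{-e_k}).
\]
Since $\Phi$ is quadratic,
\[
\Phi(x)-\Phi(x+ha')-\Phi(x-ha)+\Phi(x+ha'-ha)=-h^2a\cdot Ha'.
\]
Therefore $U_{a'}U_a^*=e^{-2h^2a\cdot Ha'}U_a^*U_{a'}$, and
\[
\|P_\Phi v\|^2-\|P_\Phi^*v\|^2=h^{-4}\sum_{a,a'}\bar\sigma_a\bar\sigma_{a'}\big(1-e^{-2h^2a\cdot Ha'}\big)(U_{a'}v,U_av).
\]
The bracket equals $2h^2a\cdot Ha'+O(h^4|H|^2)$, and $\|U_av\|\le C\|v\|$. The term linear in $H$ is $8\sum H_{jk}(Z_kv,Z_jv)$.
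\end{proof}

\subsection{The Carleman estimate}

\begin{proposition}\label{carleman}
There are constants $\lambda\ge1$ and $c_0,C>0$ such that the following holds for admissible $\tau$. Let $|\omega|=1$ and $1\le\beta\le c_0\tau^2$, and let $\Phi$ have Hessian $H=\beta(\lambda\,\omega\otimes\omega-I)$. If $v$ has finite support, on which $|\nabla\Phi-\tau\omega|\le\tau/(2\kappa^2)$, then
\begin{equation}\label{CE}
\beta^{1/2}\tau\|v\|\le\beta^{1/2}\tau^{-1}\|v\|_{2,\tau}\le C\|L_{q,\Phi}v\|.
\end{equation}
\end{proposition}

\begin{proof}
We take $c_0\le1/\lambda$. Then \eqref{hyp} holds, and the constants in Lemmas \ref{conj} and \ref{comm} do not depend on $\lambda$. By \eqref{c3}, and because $\epsilon\tau+\tau^{-1}$ is small, it suffices to prove \eqref{CE} with $P_\Phi$ in place of $L_{q,\Phi}$.

If $\|P_\Phi v\|\ge\tau^2\|v\|$, this follows from \eqref{c2} and $\beta^{1/2}\le\tau$. Otherwise \eqref{c2} gives $\|v\|_{2,\tau}\le2C_1\tau^2\|v\|$, and then \eqref{c1} gives $\sum_k\|Z_kv\|^2\le C_2\tau^2\|v\|^2$. The operators $D_k^++D_k^-$ are skew-adjoint, and $\sum_k\bar\sigma_k\omega_k\partial_k\Phi\ge\tau/(2\kappa)$ on the support of $v$. Using \eqref{c1} again, we find
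\[
-\re\Big(\sum_k\omega_kZ_kv,v\Big)\ge\Big(\frac\tau{2\kappa}-Ch\tau^2\Big)\|v\|^2\ge\frac\tau{4\kappa}\|v\|^2 .
\]
Hence $\|\sum_k\omega_kZ_kv\|\ge\tau\|v\|/(4\kappa)$, and Lemma \ref{comm} yields
\[
\|P_\Phi v\|^2\ge\Big[8\beta\tau^2\Big(\frac\lambda{16\kappa^2}-C_2\Big)-C\lambda^2\beta^2\Big]\|v\|^2 .
\]
Choose $\lambda$ large and then $c_0$ small, so that the bracket is at least $\beta\tau^2$. Together with $\|v\|_{2,\tau}\le2C_1\tau^2\|v\|$, this proves the claim.
\end{proof}

Put $\Omega'=(-1,2)^d$ and $\Omega''=(-3,4)^d$. As in \cite{KSU,EdG}, a linear weight is handled by a bounded convexification.

\begin{corollary}\label{solve}
For admissible $\tau$ and $\tau\le|b|\le2\tau$, there is a linear operator $G$ such that $L_{q,b}GF=F$ in $\Omega''_h$ and $\|GF\|\le C\tau^{-1}\|F\|_{\Omega''}$.
\end{corollary}

\begin{proof}
Apply \eqref{CE} with parameter $|b|$, $\omega=-b/|b|$, $\beta=1$, potential $\bar q$, and $\Phi=-b\cdot x+\frac12x\cdot Hx$. The quadratic part of $\Phi$ and its gradient are bounded near $\Omega''$. Hence $\tau\|v\|\le C\|L_{\bar q,-b}v\|$ for $v$ supported in $\Omega''_h$. Since $L_{\bar q,-b}=L_{q,b}^*$, the result follows by duality.
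\end{proof}

\section{A unique continuation estimate}

We first propagate smallness in the interior, in the spirit of \cite{Rob,ZY}.

\begin{lemma}\label{prop}
Let $W\subset\R^d$ be bounded, open and connected. Let $U_0\subset W$ be a nonempty open set and let $U\Subset W$ be open. For admissible $t$, if $|q|\le M$ and $L_qw=0$ in $W_h$, then
\begin{equation}\label{good}
\|w\|_U\le e^{Ct}\|w\|_{U_0}+e^{-t}\|w\|_W .
\end{equation}
\end{lemma}

\begin{proof}
Call an open set $U\subset W$ good if the conclusion holds for it. By rescaling $t$, it is enough to have \eqref{good} with $Ce^{-ct}$ in place of $e^{-t}$. In particular, finite unions of good sets are good. Let $W_0\supset U_0$ be the union of all good sets. Every compact subset of $W_0$ has a good neighbourhood, so we must show that $W_0=W$.

If not, connectedness gives a ball $B=B(x_0,\rho)\subset W_0$ and a point $y\in\partial B\cap(W\setminus W_0)$. Put
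\[
\omega=\frac{x_0-y}\rho,\qquad z=x-y,\qquad \varphi(x)=\omega\cdot z+\frac2\rho\big(\lambda(\omega\cdot z)^2-|z|^2\big).
\]
Choose $\rho_1>0$ so small that the ball $\{|z|\le4\rho_1\}$ lies in $W$, and that on it $|\nabla\varphi-\omega|\le1/(2\kappa^2)$ and $2\lambda|z|\le\rho$. At a point of this ball outside $B$ we have $\omega\cdot z\le|z|^2/(2\rho)$, and so
\[
\varphi\le2\max\{\omega\cdot z,0\}-2|z|^2/\rho\le-|z|^2/\rho .
\]
Let $a=\rho_1^2/(2\rho)$. The compact set $\{\rho_1\le|z|\le4\rho_1,\ \varphi\ge-a\}$ is then contained in $B$, so it has a good neighbourhood $U_1$.

Take $\chi\in C_c^\infty(B(y,3\rho_1))$ equal to $1$ on $B(y,2\rho_1)$. By \eqref{cut} and Lemma \ref{interior}(i) with $b=0$,
\[
\|e^{\tau\varphi}L_q(\chi w)\|\le e^{C\tau}\|w\|_{U_1}+Ce^{-a\tau}\|w\|_W .
\]
Apply \eqref{CE} with $\Phi=\tau\varphi$, $\beta=4\tau/\rho$ and $v=e^\Phi\chi w$. On the neighbourhood $U_2=\{|z|<2\rho_1,\ \varphi>-a/2\}$ of $y$ we obtain
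\[
\|w\|_{U_2}\le e^{C'\tau}\|w\|_{U_1}+Ce^{-a\tau/2}\|w\|_W .
\]
Inserting \eqref{good} for $U_1$ with $t=(C'+a)\tau$ shows that $U_2$ is good. This contradicts $y\notin W_0$.
\end{proof}

Let $Q=(\varrho/2,1-\varrho/2)^d$. For a nonempty relatively open $\Gamma\subset\partial\Omega$, put
\[
\mathcal N_\Gamma(w)=\sup_{g\in\mathcal G(\Gamma)}\Big|\int_{\partial\Omega_h}g\,\partial_nw\Big|.
\]

\begin{proposition}[Unique continuation estimate]\label{uc}
Let $U\Subset\Omega\setminus\overline Q$ be open and let $|q|\le M$. For admissible $t$, if $w=0$ on $\partial\Omega_h$ and $L_qw=0$ in $\Omega_h\setminus Q_h$, then
\[
\|w\|_U\le e^{Ct}\mathcal N_\Gamma(w)+e^{-t}\|w\|_\Omega .
\]
\end{proposition}

\begin{proof}
Take a small ball $B$, centred at a point of $\Gamma$ in the interior of a face. We require that $\overline B$ does not meet $\overline Q$, the other faces, or $\partial\Omega\setminus\Gamma$. By the discrete Poincar\'e inequality, we may also assume that $\re(L_qv,v)\ge c(\|v\|^2+\|Dv\|^2)$ for all $v$ supported in $B_h$.

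Extend $w$ by zero. In $B_h$, the function $L_qw$ equals $h^{-1}\partial_nw$ on $\partial\Omega_h$ and vanishes elsewhere. Let $w_0$ be supported in $B_h$ and solve $L_qw_0=L_qw$ in $B_h$. Then
\[
c(\|w_0\|^2+\|Dw_0\|^2)\le\Big|\int_{\partial\Omega_h}\overline{w_0}\,\partial_nw\Big|\le\mathcal N_\Gamma(w)\|w_0\|_{H^1_h(\Omega_h)},
\]
so $\|w_0\|\le C\mathcal N_\Gamma(w)$. Apply Lemma \ref{prop} to $w-w_0$, with $W=B$ and $U_0=B\setminus\overline\Omega$, where $w-w_0=-w_0$. This proves the required estimate on a ball $U_1\Subset B\cap\Omega$. Now apply Lemma \ref{prop} to $w$ in the connected set $\Omega\setminus\overline Q$, with $U_0=U_1$, and use the estimate on $U_1$ with a sufficiently large multiple of $t$.
\end{proof}

We now pass from boundary data to arbitrary solutions. Define
\[
\gamma=\sup\Big\{\Big|\int fu_1u_2\Big|:\ L_{q_j}u_j=0\text{ in }\Omega'_h,\ \|u_j\|_{\Omega'}\le1\Big\}.
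\]

\begin{proposition}\label{runge}
Under the hypotheses of Theorem \ref{main}, for admissible $t$,
\[
\gamma\le e^{-t}\|f\|+e^{Ct}\delta.
\]
\end{proposition}

\begin{proof}
In case (b), \eqref{aless} and Lemma \ref{interior}(i) give $\gamma\le C\delta$. In case (a) we use the duality argument of \cite{RS}.

Let $(q,\Gamma)$ be $(q_1,\Gamma_D)$ or $(q_2,\Gamma_N)$. Let $L_qu=0$ in $\Omega_h'$ with $\|u\|_{\Omega'}\le1$, and let $v_g$ denote the solution in $\Omega_h$ with boundary value $g$. Given $F$ supported in $Q_h$, solve $L_qw=F$ in $\Omega_h$ with $w=0$ on $\partial\Omega_h$. Then $\|w\|_\Omega\le M\|F\|$, and \eqref{green} gives $\mathcal N_\Gamma(w)=\sup_{g\in\mathcal G(\Gamma)}|\int Fv_g|$.

Take $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $\overline Q$. Then $\int Fu=\int w[L_q,\chi]u$. By \eqref{cut}, Lemma \ref{interior}(i) and Proposition \ref{uc},
\[
\Big|\int Fu\Big|\le Ce^{Ct}\sup_{g\in\mathcal G(\Gamma)}\Big|\int Fv_g\Big|+Ce^{-t}\|F\|.
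\]
The right side is the support function of the compact, convex, balanced set
\[
\{v_g|_{Q_h}+\phi:\ g\in Ce^{Ct}\mathcal G(\Gamma),\ \|\phi\|_Q\le Ce^{-t}\}.
\]
By the separation theorem, $u|_{Q_h}$ belongs to this set.

Thus, for $u_1,u_2$ as in the definition of $\gamma$, there are solutions $v_1,v_2$ in $\Omega_h$ with $\|u_j-v_j\|_Q\le Ce^{-t}$, whose boundary values lie in $Ce^{Ct}\mathcal G(\Gamma_D)$ and $Ce^{Ct}\mathcal G(\Gamma_N)$ respectively. Write
\[
\int fu_1u_2=\int fv_1v_2+\int f(u_1-v_1)u_2+\int fv_1(u_2-v_2).
\]
By \eqref{aless}, the first term is at most $Ce^{2Ct}\delta$. By Lemma \ref{interior}(ii), $|u_2|+|v_1|\le C$ on the support of $f$, so the other two are at most $Ce^{-t}\|f\|$. Rescaling $t$ completes the proof.
\end{proof}

\section{Stability estimates for the discrete Calder\'on problem}

\subsection{Families of CGO solutions}
Let $\tau$ be admissible, and put
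\[
\theta=\tau^{-1}+\epsilon\tau\le1,\qquad A=\tau^{(d-2)/2}(\ln\tau)^{1/2},\qquad\mathcal B=\{b\in\R^d:\tau\le|b|\le2\tau\}.
\]
For $b\in\mathcal B$, the operator $P_b:=P_{b\cdot x}$ is the Fourier multiplier with symbol $p(\eta+ib)$, where
\[
p(\zeta)=\sum_k\frac{2\bar\sigma_k}{h^2}\big(1-\cos(h\zeta_k)\big),\qquad\zeta\in\mathbb C^d .
\]
Define
\[
S_b=\{\eta\in\T_h:|p(\eta+ib)|\le1\},\qquad m_b(\eta)=1+\tau^{-1}|p(\eta+ib)|,
\]
and $\|v\|_{X}^2=(2\pi)^{-d}\int_{\T_h}m_b^2|\widehat v|^2\,d\eta$. All three are unchanged when $b$ is replaced by $-b$.

On $\T_h$ we have $\re p(\eta+ib)\ge4|\eta|^2/(\pi^2\kappa)-8\kappa\tau^2$. With $R=5\kappa$, it follows that $m_b\ge\tau$ for $|\eta|\ge R\tau$, and that $S_b\subset B(0,R\tau)$. We assume $2R\tau<\pi/h$.

The following volume bounds are proved in Appendix A. Integrals in $\eta$, $\xi$ and $b$ are Lebesgue integrals.

\begin{lemma}\label{volume}
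There is $c_1\in(0,1)$ such that the following hold for admissible $\tau$.
\begin{itemize}
\item[(i)] For $b\in\mathcal B$ and $\eta_0\in\R^d$,
\[
|S_b\cap B(\eta_0,1)|\le C\tau^{-2},\qquad|S_b|\le C\tau^{d-4},\qquad\int_{|\eta|\le R\tau}m_b^{-2}\,d\eta\le CA^2 .
\]
\item[(ii)] For $|\xi|\le c_1\tau$,
\[
\int_{\mathcal B}|S_b\cap(S_b+\xi)|\,db\ge c\,\tau^{2d-6}\langle\xi\rangle^{-2}.
\]
\item[(iii)] For $|\xi|\le2R\tau$,
\[
\int_{\mathcal B}\int_{|\eta|,|\eta-\xi|\le R\tau}\frac{d\eta\,db}{m_b(\eta)^2m_b(\eta-\xi)^2}\le C\tau^{2d-2}(\ln\tau)^2\langle\xi\rangle^{-2}.
\]
\end{itemize}
\end{lemma}

Write $\Pi=\Pi_{R\tau}$. The lower bound for $m_b$, part (i) and the Cauchy--Schwarz inequality give
\begin{equation}\label{hilo}
\|(1-\Pi)v\|\le\tau^{-1}\|v\|_X,\qquad\|\Pi v\|_\infty\le CA\|v\|_X .
\end{equation}
For $g\in L^2(S_b)$, with norm $\|g\|$, set
\[
Eg(x)=\tau\int_{S_b}g(\eta)e^{i\eta\cdot x}\,d\eta .
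\]
Fix $\chi\in C_c^\infty(\Omega'')$ equal to $1$ on $[-2,3]^d$.

\begin{lemma}\label{cgo}
Let $\tau$ be admissible, $b\in\mathcal B$ and $|q|\le M$. There is a linear map $g\mapsto w$ such that, with $a=Eg$, the function $e^{-b\cdot x}(a+w)$ solves $L_qu=0$ in $\Omega''_h$, and
\[
\|\chi a\|_X\le C\|g\|,\qquad\|\chi w\|_X\le C\theta\|g\|,\qquad\max_{\Omega_h'}\big(|a|+|a+w|\big)\le CA\|g\|.
\]
\end{lemma}

\begin{proof}
For a fixed real $\psi\in C_c^\infty(\R^d)$, Schur's test gives
\[
\|\psi Eg\|^2\le\tau^2\|g\|^2\sup_{\eta\in S_b}\int_{S_b}|\widehat{\psi^2}(\eta'-\eta)|\,d\eta'\le C\|g\|^2,
\]
by \eqref{decay} and Lemma \ref{volume}(i). The operators $D_k^\pm$ and $P_b$ act on $Eg$ by multiplying $g$ by functions bounded by $R\tau$ and $1$ respectively. Hence $\|\psi a\|_{2,\tau}\le C\tau^2\|g\|$ and $\|P_ba\|_{\Omega''}\le C\|g\|$. Taking $\psi=1$ near $\overline{\Omega''}$ and using \eqref{c3}, we get
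\[
\|L_{q,b}a\|_{\Omega''}\le C\theta\tau\|g\|.
\]
Put $w=-G(L_{q,b}a)$, with $G$ from Corollary \ref{solve}. The equation holds, and $\|w\|\le C\theta\|g\|$.

For any $v$, let $\mathcal M(v)=\|v\|_{\Omega''}+\tau^{-1}\|L_{q,b}v\|_{\Omega''}$. By \eqref{cut} and Lemma \ref{interior}(i), $\|L_{q,b}(\chi v)\|\le C\tau\mathcal M(v)$. Then \eqref{c2} and \eqref{c3} give
\[
\|P_b(\chi v)\|\le C\tau\mathcal M(v)+C\theta\tau^{-1}\big(\|P_b(\chi v)\|+\tau^2\|\chi v\|\big).
\]
After absorption, $\|\chi v\|_X\le\|\chi v\|+\tau^{-1}\|P_b(\chi v)\|\le C\mathcal M(v)$. Taking $v=a$ and $v=w$ proves the first two estimates.

Next, $|a|\le\tau|S_b|^{1/2}\|g\|\le CA\|g\|$. Let $v=\chi(a+w)$ and $x_0\in\Omega_h'$. On $B=B(x_0,1/\tau)$ we have $\chi=1$, and $e^{-b\cdot x}$ varies by a bounded factor. Lemma \ref{interior}(ii) and \eqref{hilo} therefore give
\[
|v(x_0)|\le C\tau^{d/2}\|v\|_B\le C\|\Pi v\|_\infty+C\tau^{d/2}\|(1-\Pi)v\|\le CA\|g\|.\qedhere
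\]
\end{proof}

\subsection{Proof of Theorem \ref{freq}}
For a sesquilinear form $\mathfrak b$ on $L^2(S_b)$, put $\|\mathfrak b\|_{\HS}^2=\sum_{i,j}|\mathfrak b(g_i,g_j)|^2$, where $(g_i)$ is an orthonormal basis. Suppose that $Y_1,Y_2$ are linear maps with $\max_{\Omega_h}|Y_1g|\le\alpha_1\|g\|$ and $\|Y_2g\|\le\alpha_2\|g\|$. Then $\sum_i|Y_1g_i(x)|^2\le\alpha_1^2$ at each $x\in\Omega_h$, so
\begin{equation}\label{HS}
\Big\|(g,g')\mapsto\int f\,Y_1g\,\overline{Y_2g'}\Big\|_{\HS}\le\alpha_1\alpha_2\|f\|.
\end{equation}
The same bound holds with the roles of $Y_1$ and $Y_2$ exchanged.

\emph{Step 1: the form controlled by the data.}
Fix $b\in\mathcal B$. Apply Lemma \ref{cgo} to $(q_1,b,g)$ and to $(\overline{q_2},-b,g')$, obtaining $a_1,w_1$ and $a_2,w_2$. Then
\[
u_1=e^{-b\cdot x}(a_1+w_1),\qquad u_2=e^{b\cdot x}\,\overline{(a_2+w_2)}
\]
solve $L_{q_j}u_j=0$ in $\Omega_h''$. Let
\[
\mathfrak b(g,g')=\int fu_1u_2,\qquad\mathfrak b_0(g,g')=\int fa_1\overline{a_2}.
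\]
The definition of $\gamma$ gives $\sum_j|\mathfrak b(g_i,g_j)|^2\le e^{C\tau}\gamma^2\|u_1[g_i]\|_{\Omega'}^2$. The pointwise bound in Lemma \ref{cgo} gives $\sum_i\|u_1[g_i]\|^2_{\Omega'}\le e^{C\tau}$. Thus
\begin{equation}\label{s1}
\|\mathfrak b\|_{\HS}\le e^{C\tau}\gamma .
\end{equation}

\emph{Step 2: the leading term.}
The form $\mathfrak b_0$ has kernel $\tau^2\widehat f(\eta'-\eta)$ on $S_b\times S_b$. By Lemma \ref{volume}(ii),
\begin{equation}\label{s2}
\int_{\mathcal B}\|\mathfrak b_0\|_{\HS}^2\,db=\tau^4\int_{\T_h}|\widehat f(\xi)|^2\int_{\mathcal B}|S_b\cap(S_b+\xi)|\,db\,d\xi\ge c\,\tau^{2d-2}|\Pi_{c_1\tau}f|_{H_h^{-1}}^2 .
\end{equation}

\emph{Step 3: the remainder.}
Since $\chi=1$ on the support of $f$,
\[
\mathfrak b-\mathfrak b_0=\int f\,(\chi w_1)\,\overline{\chi(a_2+w_2)}+\int f\,(\chi a_1)\,\overline{\chi w_2}.
\]
In each integral, one factor $y$ depends linearly on its argument with norm at most $C\theta$ in $X$. The other factor $y'$ has norm at most $C$ in $X$, and at most $CA$ in $L^\infty(\Omega_h)$. Split the pair $(y,y')$ into
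\[
\big((1-\Pi)y,\ y'\big),\qquad\big(\Pi y,\ (1-\Pi)y'\big),\qquad\big(\Pi y,\ \Pi y'\big).
\]
By \eqref{hilo} and \eqref{HS}, each of the first two pairs contributes at most $C\theta\tau^{-1}A\|f\|$ to the Hilbert--Schmidt norm. On the Fourier side, the third is the form with kernel $\widehat f(\eta'-\eta)/(m_b(\eta)m_b(\eta'))$ on $|\eta|,|\eta'|\le R\tau$, composed with operators of norms at most $C\theta$ and $C$. Therefore
\begin{equation}\label{s3}
\|\mathfrak b-\mathfrak b_0\|_{\HS}\le C\theta\big(I_b^{1/2}+\tau^{-1}A\|f\|\big),\qquad
I_b=\iint_{|\eta|,|\eta'|\le R\tau}\frac{|\widehat f(\eta'-\eta)|^2}{m_b(\eta)^2m_b(\eta')^2}\,d\eta\,d\eta' .
\end{equation}
By Lemma \ref{volume}(iii), $\int_{\mathcal B}I_b\,db\le C\tau^{2d-2}(\ln\tau)^2|f|_{H_h^{-1}}^2$.

\emph{Step 4: absorption.}
Combine \eqref{s1}--\eqref{s3}, using $|\mathcal B|=C\tau^d$, and divide by $\tau^{d-1}$. We obtain
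\[
|\Pi_{c_1\tau}f|_{H_h^{-1}}\le C\theta(\ln\tau)\big(|f|_{H_h^{-1}}+\tau^{-1}\|f\|\big)+e^{C'\tau}\gamma .
\]
Proposition \ref{runge} with $t=(C'+2)\tau$ bounds the last term by $e^{-2\tau}\|f\|+e^{C\tau}\delta$. Moreover,
\begin{equation}\label{tail}
|f|_{H_h^{-1}}\le|\Pi_{c_1\tau}f|_{H_h^{-1}}+(c_1\tau)^{-1}\|f\|.
\end{equation}
Since $\epsilon\tau\le1$, we have $\theta\ln\tau\le\tau^{-1}\ln\tau+\epsilon_*\tau$. This is as small as we wish when $C\le\tau\le1/(C(h+\epsilon_*))$ with $C$ large. In that range the low frequency term is absorbed, and
\[
|\Pi_{c_1\tau}f|_{H_h^{-1}}\le C\theta\tau^{-1}(\ln\tau)\|f\|+e^{C\tau}\delta .
\]
Replacing $\tau$ by $\tau/c_1$ gives \eqref{f1}. Inserting the last display in \eqref{tail} gives \eqref{f2}.\qed

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{cor}}
Let $\nu=\mu+\epsilon_*$. Since $\|f\|\le2M$, in proving Theorem \ref{main} and Corollary \ref{cor}(i) we may assume $\nu\le1/(8C_0^2)$. Then $\delta<1$, and $\tau=1/(2C_0\nu)$ lies in the range of Theorem \ref{freq}. For every $m>0$,
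\begin{equation}\label{data}
e^{C_0\tau}\delta\le(e+\delta^{-1})^{1/2}\delta\le2\delta^{1/2}\le C_m\mu^m,
\end{equation}
and the left side vanishes if $\delta=0$.

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{f2} and \eqref{data}, $|f|_{H_h^{-1}}\le C\nu$. For $0<r\le1$, H\"older's inequality gives $|f|_{H_h^{-r}}\le|f|_{H_h^{-1}}^r\|f\|^{1-r}\le C\nu^r$. For $r>1$, \eqref{f1} and $\epsilon\ln\tau\le\epsilon_*$ give
\[
|f|_{H_h^{-r}}\le|\Pi_\tau f|_{H_h^{-1}}+\tau^{-r}\|f\|\le C\big(\nu^2\ln(1/\nu)+\epsilon_*+\nu^r\big).
\]
These bounds imply \eqref{m1} and \eqref{m2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) For $K\ge1$ we have $\|f\|\le2K|f|_{H_h^{-1}}+K^{-s}M_s$. Take $K=\tau/(4C_0)$, insert \eqref{f2}, absorb $\|f\|/2$, and use \eqref{data} with $m=s+1$.

(ii) Taking $\tau=2C_0K$ in \eqref{f2} gives $\|f\|\le\frac12\|f\|+Ke^{2C_0^2K}\delta$.

(iii) We may assume $\ell\ge3$. Choose a function $0\le\psi\le1$ that vanishes on the outer layer of each cube, has mean at least $c$ on each cube, and satisfies $|D\psi|\le C/(\ell h)$. Then
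\[
c\|f\|^2\le(f,\psi f)\le|f|_{H_h^{-1}}|\psi f|_{H_h^1}\le\frac C{\ell h}|f|_{H_h^{-1}}\|f\|,
\]
so (ii) applies with $K=C/(\ell h)$.
\end{proof}

\appendix
\section{Proofs of two auxiliary lemmas}

\subsection{Proof of Lemma \ref{interior}}
For real $\psi$ with finite support, expanding the square on each edge gives
\begin{equation}\label{energy}
\sum_k\int\sigma^k|D_k^+(\psi u)|^2=-\re\int\psi^2\bar u\,\Delta_hu+\sum_k\int\sigma^k|D_k^+\psi|^2\re(\bar u\,T_ku).
\end{equation}
For (i), take $u=e^{-b\cdot x}v$ and $\psi=\chi e^{b\cdot x}$, where $\chi\in C_c^\infty(U')$ equals $1$ near $\overline U$. The right side is at most $C\|v\|_{U'}\|L_{q,b}v\|_{U'}+C\tau^2\|v\|_{U'}^2$, which proves the claim.

For (ii) we use Moser iteration, as in \cite{Del}. For $s\ge1$, convexity of $|\cdot|^s$ shows that $z=|u|^s$ satisfies $-\Delta_hz\le sMz$ in $B(x_0,\rho)_h$. Let $\rho_j=2^{-j}\rho$ and $B_j=B(x_0,\rho_j)$, and suppose $\rho_j\ge8h$. Apply \eqref{energy} to $z$, with a cut-off $\psi$ that equals $1$ on $B_{j+1}$, vanishes outside $B(x_0,3\rho_j/4)$, and has Lipschitz constant $4/\rho_j$. This gives $\|D(\psi z)\|^2\le Cs\rho_j^{-2}\|z\|_{B_j}^2$.

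Let $\vartheta=d/(d-2)$ and take $s=\vartheta^j$. By the discrete Sobolev inequality $\|v\|_{L^{2\vartheta}}\le C\|Dv\|$, the numbers
\[
a_j=\Big(\rho_j^{-d}\int_{B_j}|u|^{2\vartheta^j}\Big)^{1/(2\vartheta^j)}
\]
satisfy $a_{j+1}\le(C\vartheta^j)^{1/(2\vartheta^j)}a_j$. The product of these factors converges. At the first $j$ with $\rho_j<8h$, we therefore have $|u(x_0)|\le8^{d/2}a_j\le Ca_0$.\qed

\subsection{Proof of Lemma \ref{volume}}
We use the following consequence of the inverse function theorem. Let $\mathcal K\subset B(0,C_*)\subset\R^n$ be compact, and let $F$ map into $\R^m$, $m\le n$, with $C^2$ norm at most $C_*$ on $B(0,C_*+1)$. Suppose that the $m$-th singular value of $dF$ is at least $1/C_*$ on $\mathcal K$. Then, for Borel sets $\mathcal E\subset\R^m$,
\begin{align}
|\mathcal K\cap B(z_0,\rho)\cap F^{-1}(\mathcal E)|&\le C\rho^{n-m}|\mathcal E|&&\text{for all }z_0\text{ and }\rho>0,\label{up}\\
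|B(z_0,\tfrac12)\cap F^{-1}(\mathcal E)|&\ge c|\mathcal E|&&\text{if }z_0\in\mathcal K,\ \mathcal E\subset B(F(z_0),c),\label{low}
\end{align}
with constants depending only on $n$ and $C_*$. Indeed, for $z_1\in\mathcal K$, complete $F$ by the orthogonal projection onto $\ker dF(z_1)$. The resulting map is uniformly bi-Lipschitz on a ball of uniform radius about $z_1$, and its image contains a ball of uniform radius about the image of $z_1$. A bounded number of the former balls cover $\mathcal K$, and both estimates follow from Fubini's theorem.

\emph{Rescaling.}
Put $\hbar=h\tau$, $\eta+ib=\tau z$ and $\xi=\tau s\omega$, where $|\omega|=1$ and $0\le s\le2R$. Then $p(\tau z)=\tau^2p_\hbar(z)$, where
\[
p_\hbar(z)=\sum_k2\bar\sigma_k\hbar^{-2}\big(1-\cos(\hbar z_k)\big),\qquad p_0(z)=\sum_k\bar\sigma_kz_k^2 .
\]
Define
\[
\phi(z)=\int_0^1\omega\cdot\nabla p_\hbar(z-s's\omega)\,ds',\qquad\text{so that}\qquad p_\hbar(z)-p_\hbar(z-s\omega)=s\phi(z).
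\]
Both functions are holomorphic in $z$ and smooth in all parameters, including at $\hbar=0$ and $s=0$.

Suppose that $\hbar=0$, $p_0(z)=0$ and $z\ne0$. Then $\re z$ and $\im z$ are orthogonal and of equal length for the inner product $\sum\bar\sigma_kx_ky_k$. In particular they are linearly independent, and $z$ is not a complex multiple of a real vector. The complex gradients of $p_0$ and $\phi$ are $(2\bar\sigma_kz_k)_k$ and $(2\bar\sigma_k\omega_k)_k$. So at such a point both maps
\[
\R^d\ni\re z\mapsto p_\hbar(z)\in\mathbb C\quad(\im z\text{ fixed}),\qquad\mathbb C^d\ni z\mapsto F(z)=(p_\hbar(z),\phi(z))\in\mathbb C^2
\]
are submersions. By compactness in $(z,\bar\sigma,\omega,s)$, there is $c_2>0$ such that, for $\hbar\le c_2$, both are uniformly submersions on
\[
\mathcal K=\{z:\ |\re z|\le R,\ 1\le|\im z|\le2,\ |p_\hbar(z)|\le c_2\}.
\]

\emph{Proof of (i).}
For $0<\rho\le R\tau$ and $l>0$ we claim that
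\[
\big|\{\eta\in B(\eta_0,\rho):\ |\eta|\le R\tau,\ |p(\eta+ib)|\le l\tau\}\big|\le Cl^2\rho^{d-2}.
\]
If $l\le c_2\tau$, apply \eqref{up} to the first map: the volume is at most $C\tau^d(\rho/\tau)^{d-2}(l/\tau)^2$. If $l>c_2\tau$, the claim is trivial. Taking $l=1/\tau$, with $\rho=1$ and $\rho=R\tau$, gives the first two bounds. Since $m_b\le C\tau$ for $|\eta|\le R\tau$, summing over dyadic $l$ between $1$ and $C\tau$ gives the third.

\emph{Proof of (ii).}
Since $d\ge3$, we can choose $z_0$ with $|\im z_0|=3/2$ such that, for the inner product above, $\re z_0$, $\im z_0$ and $\omega$ are mutually orthogonal and the first two have equal length. Then $|\re z_0|\le3\kappa/2$ and $|F(z_0)|\le C(\hbar+s)$. If $\hbar$, $s$ and $\tau^{-1}$ are small, then $z_0\in\mathcal K$ and \eqref{low} applies to
\[
\mathcal E=\Big\{(y_1,y_2)\in\mathbb C^2:\ |y_1|\le\frac1{2\tau^2},\ |y_2|\le\frac1{2\tau\langle\xi\rangle}\Big\}.
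\]
For $z\in B(z_0,1/2)\cap F^{-1}(\mathcal E)$ we have $b\in\mathcal B$, $|p(\eta+ib)|\le1/2$, and
\[
|p(\eta+ib)-p(\eta-\xi+ib)|=\tau|\xi||\phi(z)|\le1/2 .
\]
Hence $\eta\in S_b\cap(S_b+\xi)$. The set of these $(\eta,b)$ has volume at least $c\tau^{2d}|\mathcal E|\ge c\tau^{2d-6}\langle\xi\rangle^{-2}$.

\emph{Proof of (iii).}
If $z\notin\mathcal K$, then $m_b(\eta)\ge c_2\tau$. By (i), this region contributes at most $C\tau^{-2}\tau^dA^2=C\tau^{2d-4}\ln\tau$, which is acceptable because $\langle\xi\rangle\le C\tau$. On $\mathcal K$, writing $F(z)=(y_1,y_2)$, we have
\[
m_b(\eta)=1+\tau|y_1|,\qquad m_b(\eta-\xi)=1+\big|\tau y_1-|\xi|y_2\big|.
\]
By \eqref{up}, the contribution of $\mathcal K$ is at most
\[
C\tau^{2d}\int_{|y_1|\le C}\int_{|y_2|\le C}\frac{dy_2\,dy_1}{(1+\tau|y_1|)^2\big(1+\big|\tau y_1-|\xi|y_2\big|\big)^2}
\le C\tau^{2d}\,\frac{\ln\tau}{\tau^2}\,\frac{\ln(2+|\xi|)}{\langle\xi\rangle^2},
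\]
since $y_1$ and $y_2$ each range over a planar disc. This proves (iii).\qed

\section{Proof of Proposition \ref{sharp}}

Radial potentials were already pointed out as a source of instability in \cite{Man}. We select them by the Borsuk--Ulam argument that proves the Hobby--Rice theorem \cite{HR,Pin}. In Steps 1--3, integrals and norms are the continuous ones. Let $B$ be the open ball of radius $1/2$ centred at the centre of $\Omega$, and let $\rho$ be the distance to that centre.

\emph{Step 1: choice of the potential.}
For $s=(s_0,\dots,s_n)\in\mathbb S^n$, divide $(1/8,1/4)$ into consecutive intervals of lengths $s_j^2/8$. Let $q_s(\rho)=\operatorname{sgn}s_j$ on the $j$-th interval, and $q_s=0$ elsewhere. The map $s\mapsto q_s$ is odd and continuous into $L^1$.

Let $\phi_l[q]$ be the solution of
\[
\phi''+\frac{d-1}\rho\phi'=\Big(\frac{l(l+d-2)}{\rho^2}+q\Big)\phi
\]
that equals $\rho^l$ for $\rho<1/8$. The map
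\[
s\mapsto\Big(\int q_s\,\phi_l[q_s]\,\phi_l[-q_s]\,\rho^{d-1}d\rho\Big)_{l=0}^{n-1}\in\R^n
\]
is continuous and odd. By the Borsuk--Ulam theorem it vanishes at some $s$. Put $q=q_s$.

\emph{Step 2: the data are exponentially close.}
Let $u_\pm\in H^1(B)$ solve $(-\Delta\pm q)u_\pm=0$. Their components of degree $l$ in spherical harmonics have radial part $\phi_l[\pm q]$. By Step 1, the degrees $l<n$ contribute nothing to $\int qu_+u_-$.

Let $u$ be the part of $u_\pm$ of degree at least $n$; it solves the same equation. Put $\psi=e^{n(1/2-\rho)}-1$. Testing the equation with $\psi^2\bar u$, and using the angular part of the gradient, we get
\[
(4n^2-1)\int_B\psi^2|u|^2\le\int_B\big(|\nabla(\psi u)|^2\pm q\psi^2|u|^2\big)=\int_B|\nabla\psi|^2|u|^2\le2n^2\int_B(\psi^2+1)|u|^2 .
\]
Thus $\int_B\psi^2|u|^2\le2\int_B|u|^2$. Since $\psi\ge ce^{n/4}$ on the support of $q$,
\begin{equation}\label{small}
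\Big|\int qu_+u_-\Big|\le Ce^{-n/2}\|u_+\|_{L^2(B)}\|u_-\|_{L^2(B)} .
\end{equation}

\emph{Step 3: the potential is not too small.}
The intervals of length at least $1/(16(n+1))$ cover at least half of $(1/8,1/4)$. On each of them place a rescaled copy of a fixed nonnegative smooth bump, multiplied by the sign of $q$. The resulting radial function $\phi$ satisfies $\int q\phi\ge c$ and $\|\phi\|_{H^m}\le C_mn^m$ for integers $m\ge0$. By interpolation the latter bound also holds for $m=r$. Hence $\|q\|_{H^{-r}(\R^d)}\ge cn^{-r}$.

\emph{Step 4: sampling.}
Let $q_1$ and $q_2$ be the restrictions of $q$ and $-q$ to $\Omega_h$. The first Dirichlet eigenvalue of $-\Delta_h$ is at least $8d$, so Assumption \ref{A2} holds with $M=1$. By coercivity, solutions with $|g|_{1/2}\le1$ are bounded in $H_h^1(\Omega_h)$ by a constant depending only on $d$.

For each $h$, choose solutions $u_{\pm,h}$ attaining the supremum that defines $\delta$ for full data. By \eqref{aless}, $\delta=2|\int qu_{+,h}u_{-,h}|$, with the discrete integral. Along a subsequence of any sequence $h\to0$, the multilinear interpolants of $u_{\pm,h}$ converge in $L^2_{\rm loc}(\Omega)$ to functions $u_\pm$ with $\|u_\pm\|_{H^1(\Omega)}\le C$. Since $q$ is bounded and continuous almost everywhere, $u_\pm$ solve $(-\Delta\pm q)u_\pm=0$, and the discrete integrals converge to $\int qu_+u_-$. By \eqref{small}, $\limsup_{h\to0}\delta\le Ce^{-n/2}$.

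The discrete Fourier transforms of $q_1$ are Riemann sums, and converge pointwise to the Fourier transform of $q$. Fatou's lemma and Step 3 give $\liminf_{h\to0}|q_1-q_2|_{H_h^{-r}}\ge cn^{-r}$. This proves the first assertion. The second follows by letting $h\to0$ and then $n\to\infty$.\qed

\begin{thebibliography}{99}
\bibitem{AS} G. S. Alberti and M. Santacesaria, Calder\'on's inverse problem with a finite number of measurements, Forum Math. Sigma 7 (2019), e35.
\bibitem{Ale} G. Alessandrini, Stable determination of conductivity by boundary measurements, Appl. Anal. 27 (1988), 153--172.
\bibitem{AU} H. Ammari and G. Uhlmann, Reconstruction of the potential from partial Cauchy data for the Schr\"odinger equation, Indiana Univ. Math. J. 53 (2004), 169--183.
\bibitem{BHL} F. Boyer, F. Hubert and J. Le Rousseau, Discrete Carleman estimates for elliptic operators in arbitrary dimension and applications, SIAM J. Control Optim. 48 (2010), 5357--5397.
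\bibitem{Cal} A. P. Calder\'on, On an inverse boundary value problem, Seminar on Numerical Analysis and its Applications to Continuum Physics, Rio de Janeiro, 1980, 65--73.
\bibitem{CM} E. B. Curtis and J. A. Morrow, The Dirichlet to Neumann map for a resistor network, SIAM J. Appl. Math. 51 (1991), 1011--1029.
\bibitem{Del} T. Delmotte, In\'egalit\'e de Harnack elliptique sur les graphes, Colloq. Math. 72 (1997), 19--37.
\bibitem{DJ} M. Deng and B. Jin, On the uniqueness of the discrete Calder\'on problem on multi-dimensional lattices, arXiv:2509.18203.
\bibitem{EdG} S. Ervedoza and F. de Gournay, Uniform stability estimates for the discrete Calder\'on problems, Inverse Problems 27 (2011), 125012.
\bibitem{FRRS} A. Fern\'andez-Bertolin, L. Roncal, A. R\"uland and D. Stan, Discrete Carleman estimates and three balls inequalities, Calc. Var. Partial Differential Equations 60 (2021), 239.
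\bibitem{HT} B. Haberman and D. Tataru, Uniqueness in Calder\'on's problem with Lipschitz conductivities, Duke Math. J. 162 (2013), 497--516.
\bibitem{HR} C. R. Hobby and J. R. Rice, A moment problem in $L_1$ approximation, Proc. Amer. Math. Soc. 16 (1965), 665--670.
\bibitem{KSU} C. E. Kenig, J. Sj\"ostrand and G. Uhlmann, The Calder\'on problem with partial data, Ann. of Math. 165 (2007), 567--591.
\bibitem{LOPT} R. Lecaros, J. H. Ortega, A. P\'erez and L. de Teresa, Discrete Calder\'on problem with partial data, Inverse Problems 39 (2023), 035001.
\bibitem{LST} T. Liimatainen, M. Salo and W. Trad, Improved stability of low Fourier modes in inverse problems for potentials, arXiv:2608.20673.
\bibitem{LW} Q. L\"u and Y. Wang, A transfer principle for elliptic Carleman estimates: application to discrete Calder\'on stability, arXiv:2610.39750.
\bibitem{Man} N. Mandache, Exponential instability in an inverse problem for the Schr\"odinger equation, Inverse Problems 17 (2001), 1435--1444.
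\bibitem{Nov} R. G. Novikov, New global stability estimates for the Gel'fand--Calder\'on inverse problem, Inverse Problems 27 (2011), 015001.
\bibitem{Pin} A. Pinkus, A simple proof of the Hobby--Rice theorem, Proc. Amer. Math. Soc. 60 (1976), 82--84.
\bibitem{Rob} L. Robbiano, Fonction de co\^ut et contr\^ole des solutions des \'equations hyperboliques, Asymptotic Anal. 10 (1995), 95--115.
\bibitem{RS} A. R\"uland and M. Salo, Quantitative Runge approximation and inverse problems, Int. Math. Res. Not. (2019), no. 20, 6216--6234.
\bibitem{SU} J. Sylvester and G. Uhlmann, A global uniqueness theorem for an inverse boundary value problem, Ann. of Math. 125 (1987), 153--169.
\bibitem{ZY} X. Zhao and G. Yuan, Stability estimate for the discrete Calder\'on problem with partial data, ESAIM Control Optim. Calc. Var. 32 (2026), 41; arXiv:2405.06920.
\end{thebibliography}

\end{document}
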